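\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
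\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On the Clifford-Fourier kernel in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bie and Xu wrote the Clifford-Fourier kernel $e^{\frac{i\pi}{2}\Gamma_{\uy}}e^{-i\langle\ux,\uy\rangle}$ on $\mR^m$ as a finite sum of Bessel functions for even $m$, and asked whether this can be done for odd $m$. We extend their formula to a Bessel series valid in all dimensions, and prove that a finite formula exists if and only if $m$ is even. For odd $m\ge3$ the kernel cannot be built in finitely many steps from algebraic functions, arbitrary smooth functions of one variable, indefinite integrals, and solutions of linear differential equations of order at most three. Order four suffices. The obstruction persists at every fixed angle between $\ux$ and $\uy$ except $0$, $\pi/2$ and $\pi$. The question is also settled for the fractional kernels, for all values of the parameter.
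\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Fourier transform on $\mR^m$ is the operator exponential $e^{\frac{i\pi m}{4}}e^{\frac{i\pi}{4}(\Delta-|\ux|^2)}$, and many of its generalizations arise by changing the exponent. The spectrum of such a transform is known from the start. Its kernel has to be found, and nothing guarantees that it can be written in terms of known functions.

Brackx, De Schepper and Sommen \cite{BDS} introduced a transform of this kind in Clifford analysis, using the operator
\[
\Gamma_{\uy}=-\sum_{j<k}e_je_k(y_j\partial_{y_k}-y_k\partial_{y_j}).
\]
De Bie and De Schepper \cite{DD} later defined a fractional version. Up to a dilation and a Gaussian phase, the kernels of all these transforms are of the form
\[
K_\beta(x,y)=e^{i\beta\Gamma_{\uy}}e^{-i\langle\ux,\uy\rangle},\qquad\beta\in\mR .
\]
The Clifford-Fourier kernel itself is $K_-=K_{\pi/2}$.

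For even $m$, De Bie and Xu \cite[Theorem 4.3]{DX} expressed $K_-$ as a finite sum of Bessel functions, and this was extended to $K_\beta$ in \cite{DD}. For odd $m$ they reduced the kernel to the two series
\begin{equation}\label{UV}
\begin{split}
U(w,z)&=\sum_{k=0}^\infty(-1)^kJ_{k+1/2}(z)\,C^{1/2}_k(w),\\
V(w,z)&=\sum_{k=0}^\infty k\,J_{k+1/2}(z)\,C^{1/2}_k(w),
\end{split}
\end{equation}
wrote these as definite integrals, and asked whether they too are finite sums of Bessel functions \cite[Remark 4.1]{DX}. De Bie, De Schepper and Sommen \cite{DDS} showed that in odd dimension the first order system satisfied by the kernel does have other solutions of this form. Constales, De Bie and Lian \cite{CDL} computed the Laplace transform of $K_\beta$ and obtained an integral representation of $K_-$ in every dimension $m\geq3$. Their method was applied in \cite{LBDC} to the kernels $e^{\frac{i\pi}{2}G(\Gamma_{\uy})}e^{-i\langle\ux,\uy\rangle}$, with $G$ an integer polynomial. These works do not decide whether the odd dimensional kernel has a finite expression.

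We decide this question. First we extend the formula of De Bie and Xu to a Bessel series that holds for both parities of $m$ and terminates when $m$ is even (see Theorem \ref{series}). Our main theorem then states that \emph{$K_\beta$ has a finite form if and only if $m$ is even or $\beta\in2\pi\mZ$} (see Theorem \ref{main}). A finite form may contain far more than Bessel functions. It may use algebraic functions, arbitrary smooth functions of one variable, and indefinite integrals and second order linear differential equations depending on parameters, all nested to any depth. When $\beta\notin\pi\mZ$, and so for $K_-$, third order equations may be admitted as well. This is sharp, because the kernel satisfies an explicit system of rank four (see Theorem \ref{system}).

For odd $m$ and $\beta\notin2\pi\mZ$ we also find all the angles between $\ux$ and $\uy$ at which the kernel has a finite form as a function of $|\ux||\uy|$. This happens exactly when the vectors are parallel or orthogonal. In the orthogonal case the kernel is a finite sum of products of Bessel functions of quarter-integer order (see Proposition \ref{special}).

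The obstruction is the differential Galois group of our system, which for $K_-$ is $Sp_4(\mC)$. We compute it with methods familiar from the book of Katz \cite{Ka}. That a large simple Galois group prevents solvability by equations of lower order is a principle developed by Singer \cite{Si}. Admitting arbitrary functions of fewer variables makes the question one of the type of Hilbert's thirteenth problem (see \cite{Vi}). To deal with them we use K\"ahler differentials and the connection form, as Ax \cite{Ax} and Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} do in functional transcendence, and a Lie algebra of infinitesimal symmetries in the spirit of Umemura \cite{Um}.

Section \ref{prelim} fixes the notation and defines finite forms. The Bessel series is derived in section \ref{secSeries} and the differential system in section \ref{secSystem}. In section \ref{secGalois} we compute the Galois group at a fixed angle and treat the exceptional angles. The main theorem is proved in section \ref{secMain}. In section \ref{secCons} we apply it to the series \eqref{UV} and to the kernels of \cite{LBDC}.

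\section{Preliminaries}\label{prelim}

Throughout, $m\ge3$ and $\lambda=(m-2)/2$. The generators of the Clifford algebra satisfy $e_je_k+e_ke_j=-2\delta_{jk}$, and we write $\ux=\sum_je_jx_j$ and $\ux\wedge\uy=\frac12(\ux\,\uy-\uy\,\ux)$. Let $\theta\in[0,\pi]$ be the angle between $\ux$ and $\uy$, and put
\[
z=|\ux||\uy|,\qquad w=\cos\theta,\qquad s=\langle\ux,\uy\rangle=z\cos\theta,\qquad t=z\sin\theta .
\]
For $t\neq0$ the bivector $\omega=(\ux\wedge\uy)/t$ satisfies $\omega^2=-1$.

By \cite[Section 3]{DX} and \cite[Section 3]{DD}, the kernel has the expansion
\begin{equation}\label{gegen}
K_\beta=2^\lambda\Gamma(\lambda+1)z^{-\lambda}\sum_{k=0}^\infty(-i)^kJ_{k+\lambda}(z)
\left(e^{-ik\beta}F_k+e^{i(k+2\lambda)\beta}G_k\right),
\end{equation}
where, in terms of Gegenbauer polynomials,
\begin{align*}
F_k&=\frac{k+2\lambda}{2\lambda}C^\lambda_k(w)-\omega\sin\theta\,C^{\lambda+1}_{k-1}(w),\\
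G_k&=\frac{k}{2\lambda}C^\lambda_k(w)+\omega\sin\theta\,C^{\lambda+1}_{k-1}(w).
\end{align*}
Thus $K_\beta$ is $2\pi$-periodic in $\beta$, and
\[
K_\beta=P_\beta(z,\theta)+\omega\,Q_\beta(z,\theta)
\]
with complex-valued analytic functions $P_\beta$ and $Q_\beta$. The generating function $h(q)=(1-2wq+q^2)^{-\lambda}=\sum_kC_k^\lambda(w)q^k$ gives
\begin{equation}\label{genfun}
\sum_{k=0}^\infty F_kq^k=\frac{h(q)}{1-qe^{-\omega\theta}},\qquad
\sum_{k=0}^\infty G_kq^k=\frac{qe^{\omega\theta}h(q)}{1-qe^{\omega\theta}}.
\end{equation}

We now say what a finite form is. Let $\mK$ be the field of fractions of the ring of complex formal power series at a point of $\mR^n$. A function that is smooth near this point is regarded as an element of $\mK$ through its Taylor series. We call $g_1,\dots,g_n\in\mK$ a \emph{coordinate system} if their Jacobian is a nonzero element of $\mK$. The derivations $\partial/\partial g_j$ are then defined by the chain rule.

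\begin{defn}\label{defE}
For $N\ge2$, let $\cE_n^N$ be the smallest subfield of $\mK$ that contains the constants and the variables, is stable under partial differentiation, and contains every $f\in\mK$ with one of the following properties.
\begin{enumerate}[\rm(a)]
\item $f$ is algebraic over $\cE_n^N$.
\item $X^kf+c_1X^{k-1}f+\dots+c_kf=0$, where $1\le k\le N$, $c_j\in\cE_n^N$, and $X=\partial/\partial g_n$ for some coordinate system $g_1,\dots,g_n\in\cE_n^N$.
\end{enumerate}
\end{defn}

Our variables will be $z$, $(z,\theta)$ or $(z,\theta,\beta)$, for $n=1,2,3$ respectively. The base point is arbitrary, subject to $z>0$ and, when $\theta$ is a variable, $0<\theta<\pi$. We say that $K_\beta$ has a \emph{finite form} if $P_\beta,Q_\beta\in\cE_2^2$.

\begin{rem}
The field $\cE_n^N$ is closed under substitution into arbitrary functions of $n-1$ variables. Indeed, let $f=\phi(g_1,\dots,g_{n-1})$ with smooth $g_j\in\cE_n^N$, where $\phi$ is holomorphic, or merely $C^\infty$ if the $g_j$ are real. The gradient of $f$ lies in the span of the gradients of the $g_j$. Completing a maximal independent subfamily of the $g_j$ to a coordinate system, we get $Xf=0$.

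Indefinite integrals with parameters, such as $\int_0^{g_2}e^{g_1u}J_0(u)\,du$, are covered by (b) with $k=2$. So are Bessel functions and Gauss hypergeometric functions, even if their parameters depend on $g_1,\dots,g_{n-1}$.
\end{rem}

\section{A Bessel series for the kernel}\label{secSeries}

We begin by removing the parity assumption from the formula of De Bie and Xu. Write
\[
\wt J_\alpha(t)=t^{-\alpha}J_\alpha(t),\qquad
\gamma_\nu(j)=\frac{2^{(j-\nu)/2}}{\Gamma\left(\frac{\nu-j+1}{2}\right)} .
\]

\begin{thm}\label{series}
For every $m\ge3$,
\begin{align*}
K_-(x,y)=\frac{\sqrt\pi}{2}\,&\Gamma\Big(\frac m2\Big)\sum_{j=0}^\infty\frac{s^j}{j!}
\Big[\big((-1)^j+i^m\big)\gamma_\lambda(j)\,\wt J_{\frac{\lambda+j}{2}}(t)\\
&+\big((-1)^j-i^m\big)\gamma_{\lambda+1}(j)
\Big(\wt J_{\frac{\lambda+j-1}{2}}(t)+(\ux\wedge\uy)\,\wt J_{\frac{\lambda+j+1}{2}}(t)\Big)\Big].
\end{align*}
The series converges locally uniformly, and it terminates if and only if $m$ is even.
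\end{thm}

\begin{proof}
For real $t$ and $\alpha\ge-1/2$ one has $|\wt J_\alpha(t)|\le2^{-\alpha}/\Gamma(\alpha+1)$. With the reflection formula for $\Gamma$, this shows that the bracket grows at most polynomially in $j$. This gives the convergence, and justifies the termwise Laplace transforms below for large $p$.

Put $r=\sqrt{p^2+z^2}$ and $\varrho=\sqrt{p^2+t^2}$. By \cite[Section 3.3]{CDL}, the Laplace transform of $u\mapsto u^\lambda K_-(ux,y)$ at $p$ equals
\begin{equation}\label{lap}
\frac{\Gamma(m/2)}{2r}\left(\frac1{(r+s)^\lambda}+\frac{i^m}{(r-s)^\lambda}
+\frac{p+\ux\wedge\uy}{(r+s)^{\lambda+1}}-i^m\frac{p+\ux\wedge\uy}{(r-s)^{\lambda+1}}\right).
\end{equation}
For $|\xi|<1$ we have the classical expansion
\[
\frac{(\sqrt{1+\xi^2}+\xi)^\nu}{\sqrt{1+\xi^2}}=\sum_{j=0}^\infty\binom{(\nu+j-1)/2}{j}(2\xi)^j,
\]
since both sides solve $(1+\xi^2)f''+3\xi f'+(1-\nu^2)f=0$ with $f(0)=1$ and $f'(0)=\nu$. Taking $\xi=\pm s/\varrho$ and using $r^2-s^2=\varrho^2$, we get
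\[
\frac1{r(r\mp s)^\nu}=\sum_{j=0}^\infty\binom{(\nu+j-1)/2}{j}(\pm2s)^j\varrho^{-\nu-j-1}.
\]
Now $\varrho^{-2\alpha-1}$ is the Laplace transform of $\sqrt\pi\,2^{-\alpha}\Gamma(\alpha+\frac12)^{-1}u^{2\alpha}\wt J_\alpha(ut)$. Hence, for $\nu>0$, the left-hand side is the Laplace transform of
\[
\sqrt\pi\sum_{j=0}^\infty\frac{(\pm s)^j}{j!}\gamma_\nu(j)\,u^{\nu+j}\wt J_{\frac{\nu+j}2}(ut).
\]
This function vanishes at $u=0$, so multiplication by $p$ corresponds to $\partial_u$. Moreover $\partial_u\big(u^{2\alpha}\wt J_\alpha(ut)\big)=u^{2\alpha-1}\wt J_{\alpha-1}(ut)$. Inverting \eqref{lap} and setting $u=1$ gives the formula.

If $m$ is even, then $i^m=(-1)^{\lambda+1}$. The term containing $\gamma_\nu(j)$ then occurs only when $\nu-j$ is odd, and for such $j$ it vanishes as soon as $j>\nu$. If $m$ is odd, no coefficient vanishes.
\end{proof}

For even $m$ the surviving terms are those of \cite[Theorem 4.3]{DX}. The failure of one series to terminate does not, of course, exclude some other finite formula. For that we need differential equations.

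\section{A differential system for the kernel}\label{secSystem}

We use the variables
\[
\zeta=-iz,\qquad a=e^{i(\theta-\beta)},\qquad b=e^{-i(\theta+\beta)}.
\]
Let $g=\sum g_\nu q^\nu$ be $q^\lambda$ times a function meromorphic at $q=0$. We associate with it the series of modified Bessel functions
\[
[g]=\sum g_\nu I_\nu(\zeta),
\]
which converges for all $\zeta\ne0$. Put $v=(q^{-1}+q)/2$ and $\rho=(q^{-1}-q)/2$. The two recurrence relations of $I_\nu$ say that
\begin{equation}\label{rules}
\partial_\zeta[g]=[vg],\qquad[q\partial_qg]=\zeta[\rho g].
\end{equation}
Define
\[
H=\frac{e^{-i\lambda\beta}q^\lambda}{(1-aq)^\lambda(1-bq)^\lambda},\qquad
c_a=\frac{1+aq}{1-aq},\qquad c_b=\frac{1+bq}{1-bq},
\]
and the column vectors
\begin{align*}
Y(\theta,\beta)&=\big([c_aH],\,[c_bH],\,[H],\,[vH]\big)^T,\\
\wh Y(\theta,\beta)&=\operatorname{diag}(-1,-1,1,1)\,Y(-\theta,-\beta),\\
Z&=Y-\wh Y.
\end{align*}

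\begin{lem}\label{KZ}
With $C=2^{\lambda-2}\Gamma(\lambda+1)e^{i\lambda\beta}\zeta^{-\lambda}$, one has
\[
P_\beta=C\,(Z_1+Z_2+2Z_3),\qquad Q_\beta=iC\,(Z_1-Z_2).
\]
In particular, there is no $(\theta,\beta)$ for which $Z$ vanishes identically in $\zeta$.
\end{lem}

\begin{proof}
It suffices to compute \eqref{gegen} with $\omega$ replaced by $i$ and by $-i$. Note that $(-i)^kz^{-\lambda}J_{k+\lambda}(z)=\zeta^{-\lambda}I_{k+\lambda}(\zeta)$. For $\omega=i$, formula \eqref{genfun} gives
\begin{align*}
\sum_ke^{-ik\beta}F_kq^{k+\lambda}&=\tfrac12e^{i\lambda\beta}(c_b+1)H(\theta,\beta),\\
\sum_ke^{i(k+2\lambda)\beta}G_kq^{k+\lambda}&=\tfrac12e^{i\lambda\beta}(c_{1/b}-1)H(-\theta,-\beta).
\end{align*}
Hence $P_\beta+iQ_\beta=2C(Z_2+Z_3)$. Changing the sign of $\omega$ exchanges $a$ and $b$, so $P_\beta-iQ_\beta=2C(Z_1+Z_3)$. The last claim holds because $K_\beta=1$ at $z=0$.
\end{proof}

We abbreviate
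\[
\ell=\frac\lambda2,\qquad\kappa=\frac{a+b}{a-b},\qquad v_a=\frac{a+a^{-1}}2,\qquad\rho_a=\frac{a-a^{-1}}2,
\]
and define $v_b$ and $\rho_b$ in the same way. Thus $v_a=\cos(\theta-\beta)$, $v_b=\cos(\theta+\beta)$ and $v_a^2-\rho_a^2=1$.

\begin{thm}\label{system}
Each of $Y$, $\wh Y$ and $Z$ satisfies
\begin{equation}\label{ode}
\partial_\zeta Y=\Big(A+\frac B\zeta\Big)Y,
\end{equation}
where
\[
A=\begin{pmatrix}v_a&0&\rho_a&0\\0&v_b&\rho_b&0\\0&0&0&1\\0&0&1&0\end{pmatrix},\qquad
B=\begin{pmatrix}\ell&\ell&0&0\\\ell&\ell&0&0\\0&0&0&0\\\ell\rho_a&\ell\rho_b&\ell(v_a+v_b)&\lambda-1\end{pmatrix}.
\]
As functions of $(\zeta,a,b)$, with $a\ne b$, they also satisfy
\begin{equation}\label{pde}
\begin{split}
(a\partial_a+b\partial_b)Y_1&=\zeta(\rho_aY_1+v_aY_3+Y_4),\\
a\partial_aY_2&=\ell\big(Y_3+\kappa(Y_1-Y_2)\big),\\
a\partial_aY_3&=\ell Y_1,\\
a\partial_aY_4&=\ell\,\partial_\zeta Y_1,
\end{split}
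\end{equation}
and the equations obtained by exchanging $(a,Y_1)$ with $(b,Y_2)$.
\end{thm}

\begin{proof}
Direct computation gives $q\partial_qH=\ell(c_a+c_b)H$, $a\partial_aH=\ell c_aH$ and
\[
vc_a=v_ac_a+\rho_a+\rho,\qquad\rho c_a=\rho_ac_a+v_a+v,\qquad c_ac_b=1+\kappa(c_a-c_b).
\]
By \eqref{rules} we have $\zeta[\rho H]=\ell(Y_1+Y_2)$, and the first three rows of \eqref{ode} follow. For the last row, $v^2=1+\rho^2$ gives $\partial_\zeta Y_4=Y_3+[\rho^2H]$, and $q\partial_q\rho=-v$ gives
\begin{align*}
\zeta[\rho^2H]&=[q\partial_q(\rho H)]=-Y_4+\ell[\rho(c_a+c_b)H]\\
&=(\lambda-1)Y_4+\ell\big(\rho_aY_1+\rho_bY_2+(v_a+v_b)Y_3\big).
\end{align*}
Since $c_aH$ depends only on $aq$ and $bq$, the operator $a\partial_a+b\partial_b$ acts on it as $q\partial_q$. This yields the first equation of \eqref{pde}. The other three come from $a\partial_aH=\ell c_aH$.

Finally, the substitution $(a,b,Y_1,Y_2)\mapsto(a^{-1},b^{-1},-Y_1,-Y_2)$ leaves all the equations unchanged. They therefore hold for $\wh Y$, and hence for $Z$.
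\end{proof}

As a consequence, four functions suffice to write down the kernel in all odd dimensions at once. We display the dependence on $\lambda$ by a superscript.

\begin{cor}\label{recursion}
For $0<\theta<\pi$ one has $Z^{(\lambda+1)}=T_\lambda Z^{(\lambda)}$, where the entries of the matrix $T_\lambda$ are polynomials in $\zeta^{\pm1}$, $e^{\pm i\theta}$, $e^{\pm i\beta}$ and $1/\sin\theta$.
\end{cor}

\begin{proof}
From $(c_a-c_b)H^{(\lambda)}=4i\sin\theta\,H^{(\lambda+1)}$ we get
\[
Z_3^{(\lambda+1)}=\frac{Z_1^{(\lambda)}-Z_2^{(\lambda)}}{4i\sin\theta}.
\]
Up to constants, the other components of $Z^{(\lambda+1)}$ arise from this one by applying $a\partial_a$, $b\partial_b$ and $\partial_\zeta$. Theorem \ref{system} evaluates these derivatives.
\end{proof}

The rank drops when $m$ is odd and $\beta=\pi$. Then $b=1/a$ and $H(-\theta,-\pi)=-H(\theta,\pi)$, so that
\begin{equation}\label{Zpi}
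Z=(Y_1-Y_2,\,Y_2-Y_1,\,2Y_3,\,2Y_4)^T.
\end{equation}
Substituting $Z_2=-Z_1$, we obtain a system of rank three for $(Z_1,Z_3,Z_4)$ in the variables $\zeta$ and $\theta$. Its matrix $A$ is the old one with the second row and column deleted. Whenever $\beta$ is fixed and equal to $\pi$ modulo $2\pi$, we take $\beta=\pi$, work with this smaller system, and put $d=3$. In all other cases we put $d=4$.

\section{The kernel at a fixed angle}\label{secGalois}

In this section $m$ is odd, and $\theta$ and $\beta\notin2\pi\mZ$ are fixed. For differential Galois theory we refer to \cite{PS}.

\subsection{The case $\theta\notin\{0,\pi/2,\pi\}$}

Here $a\ne\pm b$, so at most one of $a,b$ lies in $\{1,-1\}$. If $d=4$, then also $ab\ne1$, and hence $v_a\ne v_b$. If $d=3$, then $v_a=-\cos\theta\notin\{0,1,-1\}$. In both cases $A$ has a simple eigenvalue.

\begin{lem}\label{irred}
The rank $d$ system \eqref{ode} is irreducible over $\mC(\zeta)$.
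\end{lem}

\begin{proof}
Let $\cV$ be the $\mC(\zeta)$-span of $Y_1,\dots,Y_4$ if $d=4$, and of $Z_1,Z_3,Z_4$ if $d=3$. It suffices to show that no nonzero $f\in\cV$ satisfies a linear equation of order less than $d$ over $\mC(\zeta)$. Indeed, $\cV$ then has dimension $d$ and has no proper nonzero subspace stable under $\partial_\zeta$.

We may assume that $f$ is a combination of the generators with polynomial coefficients. Let $Lf=0$, where $L\neq0$ has polynomial coefficients and order $k$. Since $\lambda\notin\mZ$, the formal Laplace transform $\zeta^\nu\mapsto\Gamma(\nu+1)v^{-\nu-1}$ is defined and injective on $\zeta^\lambda\mC((\zeta))$. It turns $\partial_\zeta$ into $v$ and $\zeta$ into $-\partial_v$, without boundary terms. It sends $I_\nu$ to $q^\nu/\rho$, and so $[g]$ to $g/\rho$, where now $q=v-\sqrt{v^2-1}$.

The transform $\varphi$ of $f$ is thus a nonzero algebraic function of $v$. All its branches are annihilated by the transform of $L$, whose leading coefficient $p(v)$ is a nonzero polynomial of degree at most $k$. We show that $p$ has at least $d$ zeros, counted with multiplicity.

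If $d=3$, then $H$ is a constant times $(v-v_a)^{-\lambda}$, and $c_a-c_b=(a-b)/(v-v_a)$. By \eqref{Zpi}, $\varphi$ is a rational function of $v$ times $\sqrt{(v^2-1)(v-v_a)}$. It branches at three finite points, and $p$ vanishes at each of them.

If $d=4$, then $\varphi$ is a rational function of $q$ times $\sqrt{q(1-aq)(1-bq)}$. So $\varphi^2$ is rational in $q$ and has odd order exactly at $0,\infty,1/a,1/b$. This set is not invariant under $q\mapsto1/q$, and therefore
\begin{equation}\label{noninv}
\varphi^2(1/q)\ne\pm\varphi^2(q).
\end{equation}
Going once around $v=1$ or $v=-1$ replaces $q$ by $1/q$, so $\varphi$ branches at both points. If $a\ne\pm1$, then $v-v_a$ is a local coordinate at $q=1/a$, and $\varphi$ branches at $v_a$. The same holds for $b$. This gives four zeros of $p$, unless one of $a,b$ equals $\pm1$.

Suppose then that $a=v_a=\pm1$. Near this point
\[
\varphi=(v-a)^{1/4}\varphi_1(v)+(v-a)^{3/4}\varphi_2(v)
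\]
with $\varphi_1,\varphi_2$ meromorphic. By \eqref{noninv} both terms are nonzero. They are eigenvectors of the local monodromy with different eigenvalues, so both solve the transformed equation. At a simple zero of $p$, however, all roots of the indicial polynomial but at most one are integers. So $a$ is at least a double zero of $p$. Together with $-a$ and $v_b$, this again gives four zeros.
\end{proof}

\begin{thm}\label{galois}
Let $\cG$ be the Galois group of \eqref{ode} over $\mC(\zeta)$. Then $\Lie\cG$ is $\fg$ or $\fg\oplus\mC I$, where
\[
\fg=\begin{cases}\mathfrak{sp}_4&\text{if }\cos\beta=0,\\ \mathfrak{sl}_d&\text{if }\cos\beta\ne0.\end{cases}
\]
In the first case $\cG=Sp_4(\mC)$.
\end{thm}

\begin{proof}
The matrix $A$ is diagonalizable, because $\rho_a=0$ whenever $v_a=\pm1$, and likewise for $b$. Let $A_0$ be its diagonal form. By the formal splitting lemma, the system has a formal fundamental matrix $T(\zeta)\zeta^\Lambda e^{\zeta A_0}$ at infinity, where $T\in GL_d(\mC((1/\zeta)))$ and $\Lambda$ is constant and commutes with $A_0$. Since $\cG$ contains the exponential torus \cite[Chapters 3 and 8]{PS}, $\Lie\cG$ contains a conjugate of $A_0$.

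We first show that the identity component $\cG^\circ$ acts irreducibly. Its fixed field is a finite extension of $\mC(\zeta)$ unramified outside $0$ and $\infty$, and so is generated by a root of $\zeta$. Thus $\cG/\cG^\circ$ is cyclic. By Lemma \ref{irred}, $\cG$ is irreducible, so $\cG^\circ$ acts semisimply. If $\cG^\circ$ were reducible, its commutant would have dimension greater than one, while only the scalars in it are fixed by $\cG/\cG^\circ$. The commutant would then contain an eigenvector for a nontrivial character of $\cG/\cG^\circ$. By Schur's lemma, this is an isomorphism between the system and its twist by some $\zeta^r$ with $r\notin\mZ$. That is impossible, because the entry of $\Lambda$ belonging to a simple eigenvalue of $A$ is an invariant modulo $\mZ$.

Hence $\Lie\cG$ is $\fg$ or $\fg\oplus\mC I$, with $\fg$ semisimple and irreducible. For $d=3$ the possibilities are $\mathfrak{sl}_3$ and $\mathfrak{so}_3$. For $d=4$ they are $\mathfrak{sl}_4$, $\mathfrak{sp}_4$, $\mathfrak{so}_4$, and $\mathfrak{sl}_2$ acting on binary cubics. Unless $\fg=\mathfrak{sl}_d$, the spectrum of every element of $\fg\oplus\mC I$ is symmetric about some point. The spectrum of $A_0$ is real with extreme points $\pm1$, so it is symmetric only if its sum is zero. This sum is $-\cos\theta$ for $d=3$ and $2\cos\theta\cos\beta$ for $d=4$. Therefore $\fg=\mathfrak{sl}_d$ if $\cos\beta\ne0$.

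Now let $\cos\beta=0$. By Corollary \ref{recursion} and Lemma \ref{irred}, the components of $Z$ span the same simple differential module for all odd $m$. So we may take $\lambda=1/2$. Put
\[
\sigma=v_a=-v_b\ne0,\qquad\tau=\rho_a=\rho_b,\qquad Y_\pm=\tfrac12(Y_1\pm Y_2).
\]
The system becomes
\begin{align*}
Y_+'&=\sigma Y_-+\tau Y_3+\frac{Y_+}{2\zeta},&Y_3'&=Y_4,\\
Y_-'&=\sigma Y_+,&Y_4'&=Y_3+\frac{\tau Y_+-Y_4}{2\zeta}.
\end{align*}
For any two solutions $Y,\wt Y$ put $W_{jk}=Y_j\wt Y_k-Y_k\wt Y_j$. Then
\begin{align*}
(2\tau\zeta W_{34})'&=\tau W_{34}-\tau^2W_{+3},\\
(\sigma W_{-3})'&=\sigma^2W_{+3}+\sigma W_{-4},\\
W_{+4}'&=\sigma W_{-4}+\tau W_{34}+W_{+3}.
\end{align*}
As $\sigma^2-\tau^2=1$, the skew form
\[
2\tau\zeta W_{34}+\sigma W_{-3}-W_{+4}
\]
is constant. It has rational coefficients, and it is nondegenerate because $\sigma\neq0$. Thus $\cG\subset Sp_4(\mC)$, which excludes $\mathfrak{sl}_4$ and $\mathfrak{so}_4$.

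Suppose that $\fg=\mathfrak{sl}_2$. The image of $SL_2$ is its own normalizer in $Sp_4$, since it contains $-I$ and has no outer automorphisms. So every element of $\cG$ has eigenvalues of the form $c^3,c,c^{-1},c^{-3}$. But $B$ has eigenvalues $0,0,\pm\frac12$, so the monodromy at $\zeta=0$ has eigenvalues $1,1,-1,-1$. These are not of that form. Hence $\cG=Sp_4(\mC)$.
\end{proof}

\subsection{The case $\theta\in\{0,\pi/2,\pi\}$}

At these angles the kernel reduces to classical functions.

\begin{prop}\label{special}
If $\theta\in\{0,\pi\}$, the kernel is obtained from elementary functions of $z$ by finitely many integrations. If $\theta=\pi/2$ and $\cos\beta\ne0$, then $P_\beta$ and $Q_\beta$ are finite linear combinations of functions
\[
z^{k/2}J_\mu\Big(\frac{1+\sin\beta}{2}z\Big)J_\nu\Big(\frac{1-\sin\beta}{2}z\Big),
\qquad k\in\mZ,\quad\mu,\nu\in\big\{\pm\tfrac14,\pm\tfrac34\big\}.
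\]
If $\theta=\pi/2$ and $\cos\beta=0$, they are finite linear combinations of functions $z^{k/4}J_\mu(z)$. In all these cases $P_\beta,Q_\beta\in\cE_1^2$.
\end{prop}

\begin{proof}
If $\theta\in\{0,\pi\}$, then $a=b$. After multiplication by $(v-v_a)^{m-1}$, both $H$ and $c_aH$ become $q^{1/2}$ times a Laurent polynomial in $q$. By \eqref{rules}, the components of $(\partial_\zeta-v_a)^{m-1}Z$ are finite sums of Bessel functions of half-integer order, which are elementary.

If $\theta=\pi/2$, then $b=-a$. By Corollary \ref{recursion} it suffices to solve \eqref{ode} for $\lambda=1/2$. With $\sigma=v_a=\sin\beta$, $\tau=\rho_a=i\cos\beta$ and $Y_\pm$ as above, it reads
\begin{align*}
Y_+'&=\sigma Y_-+\frac{Y_+}{2\zeta},&Y_3'&=Y_4,\\
Y_-'&=\sigma Y_++\tau Y_3,&Y_4'&=Y_3+\frac{\tau Y_--Y_4}{2\zeta}.
\end{align*}
For $\tau=0$ this splits into two Bessel equations, solved by $Y_-=z^{3/4}J_{\pm3/4}(z)$ and $Y_3=z^{1/4}J_{\pm1/4}(z)$.

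For $\tau\ne0$ put $\alpha_1=(1+\sigma)/2$ and $\alpha_2=(1-\sigma)/2$, and let $(f_j,g_j)$ solve
\[
f_j'=\alpha_jg_j,\qquad g_j'=\alpha_jf_j-\frac{g_j}{2\zeta},\qquad j=1,2.
\]
Thus $f_j$ is a combination of the functions $z^{1/4}J_{\pm1/4}(\alpha_jz)$. Using $4\alpha_1\alpha_2=-\tau^2$, one checks by differentiation that
\begin{align*}
Y_+&=\tau\zeta(g_1f_2-f_1g_2),&Y_3&=f_1f_2,\\
Y_-&=\tau\zeta(f_1f_2-g_1g_2),&Y_4&=\alpha_1g_1f_2+\alpha_2f_1g_2
\end{align*}
is a solution. These formulas are an invertible linear transformation of the four products $f_1f_2$, $f_1g_2$, $g_1f_2$, $g_1g_2$. Hence such solutions span the solution space, and Lemma \ref{KZ} gives the result.
\end{proof}

\section{Finite forms of the kernel}\label{secMain}

We now come to the main theorem. Recall that $d=4$, except that $d=3$ when $\beta$ is a fixed odd multiple of $\pi$.

\begin{thm}\label{main}
Let $m\ge3$ and $\beta\in\mR$. The kernel $K_\beta$ has a finite form if and only if $m$ is even or $\beta\in2\pi\mZ$. More precisely, the following holds for odd $m$.
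\begin{enumerate}[\rm(i)]
\item For fixed $\beta\notin2\pi\mZ$ and fixed $\theta\notin\{0,\pi/2,\pi\}$, the functions $P_\beta,Q_\beta$ of $z$ are algebraically independent over $\cE_1^{d-1}$.
\item For fixed $\beta\notin2\pi\mZ$, the functions $P_\beta,Q_\beta$ of $(z,\theta)$ are algebraically independent over $\cE_2^{d-1}$.
\item The functions $P_\beta,Q_\beta$ of $(z,\theta,\beta)$ are algebraically independent over $\cE_3^3$.
\end{enumerate}
\end{thm}

We prove the three statements together, by constructing derivations that annihilate a given finite form but not the kernel. This takes several lemmas, in all of which $m$ is odd.

In case (i), (ii) or (iii), let $n=1$, $2$ or $3$, and let $(u_1,\dots,u_n)$ stand for $\zeta$, $(\zeta,a)$ or $(\zeta,a,b)$, respectively. In case (ii) we have $b=e^{-2i\beta}/a$. Exponentials and logarithms are covered by Definition \ref{defE}(b), so this change of variables does not affect the field $\cE=\cE_n^{d-1}$. Put $\mF_0=\mC(u_1,\dots,u_n)$ and $\partial_j=\partial/\partial u_j$. By Theorem \ref{system}, $Z$ satisfies a system
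\begin{equation}\label{pfaff}
\partial_jY=M_jY,\qquad j=1,\dots,n,
\end{equation}
where the $M_j$ are $d\times d$ matrices over $\mF_0$.

\begin{lem}\label{generic}
The system \eqref{pfaff} is integrable. The Lie algebra of its Galois group $\cG$ over $\mF_0$ is $\fg$ or $\fg\oplus\mC I$, where either $\fg=\mathfrak{sl}_d$, or $d=4$ and $\fg=\mathfrak{sp}_4$.
\end{lem}

\begin{proof}
For $n=1$ this is Theorem \ref{galois}. For $n>1$, the values of $(u_2,\dots,u_n)$ covered by that theorem are Zariski dense. At each of them the $d$ components of $Z$ are linearly independent over $\mC(\zeta)$, by Lemmas \ref{KZ} and \ref{irred}. So they are linearly independent over $\mF_0$. The curvature matrices of \eqref{pfaff} annihilate $Z$, and hence vanish.

For the Galois group we use the standard specialization argument. By Chevalley's theorem, $\cG$ is the stabilizer of a line in some tensor construction on the solution space. This line corresponds to a rank one submodule, defined over $\mF_0$, of the same construction applied to the system. For $(u_2,\dots,u_n)$ outside a proper algebraic subset, it specializes to a rank one submodule over $\mC(\zeta)$. The Galois group of \eqref{ode} then stabilizes the line, and so is contained in $\cG$. Thus $\Lie\cG$ contains one of the algebras in Theorem \ref{galois}, and the list in the proof of that theorem gives the claim.
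\end{proof}

From now on $\fg$ denotes this algebra. We use three of its properties: it is simple, $\fg c=\mC^d$ for every nonzero $c\in\mC^d$, and $\dim\fg>(d-1)^2$.

The next lemma says that the system does not become projectively trivial on any algebraic curve. It is the reason why the kernel really depends on $n$ variables.

\begin{lem}\label{curves}
Let $L\supset\mF_0$ be a function field of one variable over an algebraically closed field $\Bbbk\supset\mC$, with $\mF_0\not\subset\Bbbk$. Let $\delta\ne0$ be a $\Bbbk$-derivation of $L$, and put $M=\sum_jM_j\,\delta u_j$. Then there are no $\Phi\in GL_d(L)$ and $\chi\in L$ with $\delta\Phi=(M+\chi I)\Phi$.
\end{lem}

\begin{proof}
The elements $\zeta$, $\zeta v_a$, $\zeta v_b$ do not all lie in $\Bbbk$, since otherwise $a$ and $b$ would too. Choose a place of $L$ at which one of them has a pole, with non-archimedean absolute value $|\cdot|$ and uniformizer $\eta$. Multiplying $\delta$ by a nonzero element of $L$, we may assume that $\delta=\eta\,\partial/\partial\eta$. Then $\varepsilon_f=\delta f/f$ satisfies $|\varepsilon_f|\le1$ for all $f\neq0$, with equality if $f$ has a pole.

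Let $\mu$ be an element of $\{1,v_a,v_b\}$ of largest absolute value. Then $|\zeta\mu|>1$ and $|\rho_a|,|\rho_b|\le|\mu|$. Replace $Y_4$ by $Y_4/\mu$, and change $M$ and $\Phi$ accordingly. The quantity $\kappa$ enters $M$ only through
\[
\kappa(\varepsilon_a-\varepsilon_b)=\varepsilon_{(a-b)^2/ab},
\]
which has absolute value at most one. Reading off \eqref{ode} and \eqref{pde}, we find
\[
M=\begin{pmatrix}
\delta(\zeta v_a)&0&\delta(\zeta\rho_a)&\varepsilon_a\zeta\mu\\
0&\delta(\zeta v_b)&\delta(\zeta\rho_b)&\varepsilon_b\zeta\mu\\
0&0&0&\mu\,\delta\zeta\\
0&0&\delta\zeta/\mu&0
\end{pmatrix}+M',
\]
where the entries of $M'$ have absolute value at most one. For $d=3$ the second row and column are to be deleted.

Hence $M/(\zeta\mu)$ is regular at the place. Let $M_0$ be its value there. The eigenvalues of $M_0$ are the values of
\[
\frac{\delta(\zeta v_a)}{\zeta\mu},\qquad\frac{\delta(\zeta v_b)}{\zeta\mu},\qquad\pm\frac{\delta\zeta}{\zeta\mu}.
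\]
One of these is $\varepsilon_{\zeta\mu}$, whose value is nonzero, and two of them are opposite. So the eigenvalues are not all equal, and $\ad M_0$ has an eigenvector $T_0$ over $\Bbbk$ with nonzero eigenvalue.

Put $\nabla T=\delta T-[M,T]$, and use the maximum norm on matrices. Since $\delta$ does not increase norms and $|\zeta\mu|>1$, we have $|\nabla^kT_0|=|\zeta\mu|^k\to\infty$. If $\Phi$ existed, then $\nabla^kT_0=\Phi\,\delta^k(\Phi^{-1}T_0\Phi)\,\Phi^{-1}$ would remain bounded.
\end{proof}

By Kolchin \cite{Ko}, the differential field $\mK$ has an extension $\cU$, its constrained closure, with the following two properties. The field of constants of $\cU$ is still $\mC$. Moreover, every finite system of algebraic partial differential equations over $\cU$ that is solvable in some differential extension field is solvable in $\cU$. In particular $\cU$ is algebraically closed, and \eqref{pfaff} has a fundamental matrix $\Phi\in GL_d(\cU)$.

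Let $\cD=\cU[\partial_1,\dots,\partial_n]$ be the ring of linear differential operators. The space $\Omega$ of K\"ahler differentials of $\cU$ over $\mF_0$ is a left $\cD$-module, with $\partial_j\,\dd f=\dd\,\partial_jf$ (see \cite{Jo}). Let $\fh$ be the complex Lie algebra of those derivations of $\cU$ that vanish on $\mF_0$ and commute with all $\partial_j$. Its elements are exactly the $\cD$-linear maps $\Omega\to\cU$.

For $D\in\fh$ the matrix $D\Phi$ again solves \eqref{pfaff}, so $D\Phi=\Phi\,\psi(D)$ with $\psi(D)$ constant. This defines a Lie algebra homomorphism $\psi:\fh\to\mathfrak{gl}_d(\mC)$. Let $\psi_0(D)$ be the trace-free part of $\psi(D)$.

\begin{lem}\label{inj}
The $\cD$-module $\cU$ is injective, and $\psi_0(\fh)=\fg$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be a left ideal of $\cD$ and let $\phi:\mathfrak a\to\cU$ be $\cD$-linear. Since $\cD$ is Noetherian, $\mathfrak a$ has finitely many generators $L_k$. By Baer's criterion, it suffices to solve the equations $L_kf=\phi(L_k)$ in $\cU$. The module
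\[
(\cD\oplus\cU)\big/\{(L,-\phi(L)):L\in\mathfrak a\}
\]
contains $\cU$, and the class of $(1,0)$ is a solution in it. The symmetric algebra of this module over $\cU$, modulo the relation $(0,1)=1$, is a polynomial ring to which the $\partial_j$ extend as commuting derivations. So the equations are solvable in a differential extension field, and hence in $\cU$.

Every $D\in\fh$ preserves the Picard-Vessiot field $\mF_0(\Phi)$. The $\mF_0$-derivations of this field that commute with the $\partial_j$ form $\Lie\cG$ \cite[Proposition 1.27 and Appendix D]{PS}. In characteristic zero, $\cU\otimes\Omega_{\mF_0(\Phi)/\mF_0}$ is a submodule of $\Omega$. By injectivity, each of these derivations therefore extends to an element of $\fh$. Thus $\psi(\fh)=\Lie\cG$.
\end{proof}

Call a subalgebra $\fk\subset\fh$ \emph{large} if $\psi_0(\fk)=\fg$. The following lemma allows us to annihilate all functions of $n-1$ given arguments at once.

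\begin{lem}\label{ideal}
Let $g_1,\dots,g_n$ be a coordinate system, let $X=\partial/\partial g_n$, and let $E=\{f\in\cU:Xf=0\}$. There is a large ideal $\mathfrak i$ of $\fh$ with the following property: if $D\in\mathfrak i$ annihilates $g_1,\dots,g_n$, then $D$ annihilates $E$ and commutes with $X$.
\end{lem}

\begin{proof}
Write $X_j=\partial/\partial g_j$, and let $\cT$ be the $\cU$-span of $\partial_1,\dots,\partial_n$. We have $[\fh,\cT]\subset\cT$ and $[\cT,\cT]\subset\cT$, and an element of $\cT$ that annihilates all $g_j$ is zero. For $D\in\fh$ put
\[
D^*=D-\sum_j(Dg_j)X_j,
\]
the unique element of $D+\cT$ annihilating all $g_j$. Both $[D^*,X_j]$ and $[D_1^*,D_2^*]-[D_1,D_2]^*$ lie in $\cT$ and annihilate the coordinates, so they vanish. Hence $D^*$ preserves $E$, and $D\mapsto D^*|_E$ is a Lie algebra homomorphism. Let $\mathfrak i$ be its kernel. If $D$ annihilates the $g_j$, then $D=D^*$, so $\mathfrak i$ has the stated property. Since $\psi_0(\mathfrak i)$ is an ideal of the simple algebra $\fg$, it remains to show that it is nonzero.

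For $f\in E$ put $\nu(f)=\dd f-\sum_j(X_jf)\,\dd g_j$, and let $\cN\subset\Omega$ be the $\cU$-span of these forms. Then $\mathfrak i$ consists of the $D$ that vanish on $\cN$. The chain rule $\partial_k=\sum_j(\partial_kg_j)X_j$ gives
\[
\partial_k\,\nu(f)=\sum_j(\partial_kg_j)\,\nu(X_jf).
\]
As $X_jE\subset E$, it follows that $\cN$ is a $\cD$-submodule.

Let $\Theta$ be the trace-free part of $\Phi^{-1}\dd\Phi$. Since $\dd M_k=0$, we have $\partial_k\Theta=0$ for all $k$. Suppose that some entry $\vartheta$ of $\Theta$ does not lie in $\cN$. The $\cU$-linear map on $\cN\oplus\cU\vartheta$ that vanishes on $\cN$ and sends $\vartheta$ to $1$ is then $\cD$-linear. By Lemma \ref{inj} it extends to some $D\in\mathfrak i$, and $\psi_0(D)\ne0$, as required.

Suppose instead that all entries of $\Theta$ lie in $\cN$. Since $X\ne0$, some $u_k$ satisfies $Xu_k\neq0$, and this $u_k$ is transcendental over $E$. Complete it to a transcendence basis $\{u_k\}\cup S$ of $\cU$ over $E$. Let $\Bbbk$ be the algebraic closure of $E(S)$ in $\cU$, and let $\delta$ be the $\Bbbk$-derivation of $\cU$ with $\delta u_k=1$. The derivation
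\[
\delta^\circ=\delta-\sum_j(\delta u_j)\partial_j
\]
vanishes on $\mF_0$, and so defines a $\cU$-linear form on $\Omega$. By the chain rule, its value at $\nu(f)$ is $\delta f-\sum_j(X_jf)\,\delta g_j$. This is zero, because $f,g_1,\dots,g_{n-1}\in E$ and $X_nf=0$. So the form vanishes on the entries of $\Theta$, which means that $\Phi^{-1}\delta^\circ\Phi=\chi I$ is scalar. In other words,
\[
\delta\Phi=\Big(\sum_jM_j\,\delta u_j+\chi I\Big)\Phi .
\]
The field $L=\Bbbk(u_1,\dots,u_n,\Phi)$ is finite over $\Bbbk(u_k)$ and stable under $\delta$. This contradicts Lemma \ref{curves}.
\end{proof}

One more lemma is needed for differential equations that depend on parameters.

\begin{lem}\label{AL}
Let $E\supset\mC$ be a field and let $k\le d-1$. No complex Lie subalgebra $\mathfrak l$ of $\mathfrak{gl}_k(E)$ has a quotient isomorphic to $\fg$.
\end{lem}

\begin{proof}
Suppose that $\mathfrak l$ maps onto $\fg$. The operators $\ad l$, $l\in\mathfrak l$, generate a unital complex algebra $\mathcal A$ of $k^2\times k^2$ matrices over $E$. This algebra preserves $\mathfrak l$ and the kernel of the map, so it acts on $\fg$. The action is irreducible, and by Burnside's theorem $\mathcal A$ maps onto $\operatorname{End}_{\mC}(\fg)$. By Amitsur and Levitzki \cite{AL}, the $N\times N$ matrices over a field satisfy the standard identity of degree $2N$ and no polynomial identity of lower degree. Hence $\dim\fg\le k^2\le(d-1)^2$, which is false.
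\end{proof}

\begin{prop}\label{indep}
The $d$ components of any nonzero solution of \eqref{pfaff} in $\mK^d$ are algebraically independent over $\cE$.
\end{prop}

\begin{proof}
Call $\fk$ \emph{admissible} if there is a chain $\fh=\fk_0\supset\fk_1\supset\dots\supset\fk_r=\fk$ of large subalgebras, each an ideal in the preceding one. Two large ideals of a subalgebra have a large intersection, because the intersection contains their commutator and $[\fg,\fg]=\fg$. If $\mathfrak i$ is a large ideal of $\fh$, it follows by induction that $\fk_{j+1}\cap\mathfrak i=\fk_{j+1}\cap(\fk_j\cap\mathfrak i)$ is large. So $\fk\cap\mathfrak i$ is admissible whenever $\fk$ is.

Every finite subset of $\cE$ lies in the last member of a finite tower of differential fields $\mF_0\subset\mF_1\subset\cdots$ of the following kind. The field $\mF_{j+1}$ is generated over $\mF_j$ by one element $f$ and its derivatives, and $f$ satisfies (a) or (b) of Definition \ref{defE} with all data in $\mF_j$. We claim that each $\mF_j$ is annihilated by an admissible subalgebra. For $j=0$ take $\fh$, by Lemma \ref{inj}.

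Let $\fk$ be admissible and annihilate $\mF_j$. In case (a) it also annihilates $\mF_{j+1}$. In case (b), take $E$ and $\mathfrak i$ from Lemma \ref{ideal}. The admissible algebra $\fk'=\fk\cap\mathfrak i$ annihilates $E$ and the coefficients of the equation, and commutes with $X$. It therefore acts $E$-linearly on the space of solutions of that equation in $\cU$, which has dimension at most $d-1$ over $E$. Let $\fk''$ be the kernel of this action. Then $\psi_0(\fk'')$ is an ideal of $\fg$, and it is nonzero by Lemma \ref{AL}. So $\fk''$ is admissible. It annihilates $f$, and hence $\mF_{j+1}$. This proves the claim.

Write the given solution as $\Phi c$ with $0\ne c\in\mC^d$, and let $\fk$ be a large subalgebra annihilating $\mF_j$. We have $\psi([\fk,\fk])=\fg$ and $\fg c=\mC^d$. So there are $D_1,\dots,D_d\in\fk$ such that $\psi(D_k)c$ is the $k$th standard basis vector. The matrix with columns $D_k(\Phi c)$ is then $\Phi$, which is invertible. By the Jacobian criterion, the components of $\Phi c$ are algebraically independent over $\mF_j$.
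\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{main}.}
Let $m$ be odd. By Lemma \ref{KZ}, and by \eqref{Zpi} when $d=3$, the functions $P_\beta/C$ and $Q_\beta/C$ are independent linear forms in the $d$ components of a nonzero solution of \eqref{pfaff}. Since $C\in\cE$, Proposition \ref{indep} gives (i), (ii) and (iii). As $\cE_2^2\subset\cE_2^{d-1}$, statement (ii) excludes a finite form when $\beta\notin2\pi\mZ$.

Conversely, $K_\beta=e^{-is}$ for $\beta\in2\pi\mZ$. If $m$ is even, then $K_\pi=e^{is}$ by \eqref{gegen}. For even $m$ and the remaining $\beta$, the kernel is a finite sum of Bessel functions of $t\sin\beta$ with elementary coefficients, by \cite[Theorem 4.3]{DX} and \cite[Section 4]{DD}.
\qed\medskip

\begin{rem}
The theorem is sharp in three respects. The order $d-1$ cannot be raised, since $P_\beta,Q_\beta\in\cE_n^d$ by Theorem \ref{system}. The three angles excluded in (i) are true exceptions, by Proposition \ref{special}. Finally, smooth functions cannot be replaced by continuous ones: by Kolmogorov's theorem (see \cite{Vi}), every continuous function on a cube is a superposition of addition and continuous functions of one variable.
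\end{rem}

\section{Further consequences}\label{secCons}

We first answer the question of De Bie and Xu in the form in which they posed it.

\begin{cor}
The functions $U(w,z)$ and $V(-w,z)$ of \eqref{UV} are algebraically independent over $\cE_2^3$. For each fixed $w$ with $0<|w|<1$, they are algebraically independent over $\cE_1^3$. In particular, neither $U$ nor $V$ is a finite sum of products of Bessel functions with elementary arguments and coefficients, not even for a single such $w$.
\end{cor}

\begin{proof}
Take $m=3$ and $\beta=\pi/2$. Up to a common nonzero constant, $U(w,z)$ equals $[H]=Y_3$, and $V(-w,z)$ equals
\[
[q\partial_qH-\tfrac12H]=\tfrac14(Y_1+Y_2)-\tfrac12Y_3 .
\]
Apply Proposition \ref{indep} to the solution $Y$.
\end{proof}

Nor can a finite form be obtained by combining several values of $\beta$.

\begin{cor}
Let $m$ be odd. Let $\beta_1,\dots,\beta_r$ be distinct modulo $2\pi$ and not all in $2\pi\mZ$, and let $c_1,\dots,c_r$ be nonzero complex numbers. Then $\sum_jc_jP_{\beta_j}\notin\cE_2^2$.

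In particular, for a periodic function $\phi:\mZ\to\mC$, the kernel $\phi(\Gamma_{\uy})e^{-i\langle\ux,\uy\rangle}$ has a finite form if and only if $\phi$ is constant.
\end{cor}

\begin{proof}
We may drop a term with $\beta_j\in2\pi\mZ$. For $0<\beta\le\pi$, let $\cV_\beta$ be the span of the components of $Z(\theta,\beta)$ over $\mF_0=\mC(\zeta,e^{i\theta})$. By Lemma \ref{generic}, it is a simple module over $\mF_0[\partial_\zeta,\partial_\theta]$. These modules are pairwise non-isomorphic. Indeed, only $\cV_\pi$ has rank three. An isomorphism between two of the others would specialize to almost every $\theta$, and would preserve the trace $2\cos\theta\cos\beta$ of $A$, which is a formal invariant at infinity.

The definition of $Z$ gives $Z(-\theta,-\beta)=(Z_1,Z_2,-Z_3,-Z_4)^T$, and $Z_1+Z_2+2Z_3$ is even in $\theta$. By Lemma \ref{KZ}, $\zeta^\lambda P_{\pm\beta}$ is therefore a nonzero constant times $Z_1+Z_2\pm2Z_3$. For $0<\beta<\pi$ these two elements of $\cV_\beta$ are linearly independent. Hence $\zeta^\lambda\sum_jc_jP_{\beta_j}$ is a nonempty sum of nonzero elements of distinct modules $\cV_\beta$. By the Jacobson density theorem, some operator in $\mF_0[\partial_\zeta,\partial_\theta]$ maps this sum to $\zeta^\lambda P_\beta$ for one of these $\beta$. If the sum were in $\cE_2^2$, then so would be $P_\beta$, contrary to Theorem \ref{main}.

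The last statement follows by expanding $\phi$ in its finite Fourier series.
\end{proof}

The choice $\phi(k)=e^{\frac{i\pi}{2}G(k)}$, with $G$ an integer polynomial, has period four and gives the kernels of \cite{LBDC}. In odd dimension, such a kernel thus has a finite form only when it is a constant multiple of the classical Fourier kernel.

\begin{thebibliography}{99}

\bibitem{AL} S. A. Amitsur and J. Levitzki, Minimal identities for algebras. {\it Proc. Amer. Math. Soc.} {\bf 1} (1950), 449--463.

\bibitem{Ax} J. Ax, On Schanuel's conjectures. {\it Ann. of Math.} {\bf 93} (1971), 252--268.

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, A differential approach to Ax-Schanuel, I. arXiv:2102.03384.

\bibitem{BDS} F. Brackx, N. De Schepper and F. Sommen, The Clifford-Fourier transform. {\it J. Fourier Anal. Appl.} {\bf 11} (2005), 669--681.

\bibitem{CDL} D. Constales, H. De Bie and P. Lian, A new construction of the Clifford-Fourier kernel. {\it J. Fourier Anal. Appl.} {\bf 23} (2017); arXiv:1509.01960.

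\bibitem{DD} H. De Bie and N. De Schepper, The fractional Clifford-Fourier transform. {\it Complex Anal. Oper. Theory} {\bf 6} (2012); arXiv:1209.5955.

\bibitem{DDS} H. De Bie, N. De Schepper and F. Sommen, The class of Clifford-Fourier transforms. {\it J. Fourier Anal. Appl.} {\bf 17} (2011); arXiv:1101.1793.

\bibitem{DX} H. De Bie and Y. Xu, On the Clifford-Fourier transform. {\it Int. Math. Res. Not.} (2011), no. 22, 5123--5163; arXiv:1003.0689.

\bibitem{Jo} J. Johnson, K\"ahler differentials and differential algebra. {\it Ann. of Math.} {\bf 89} (1969), 92--98.

\bibitem{Ka} N. M. Katz, {\it Exponential Sums and Differential Equations}. Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{Ko} E. R. Kolchin, Constrained extensions of differential fields. {\it Adv. Math.} {\bf 12} (1974), 141--170.

\bibitem{LBDC} P. Lian, G. Bao, H. De Bie and D. Constales, The kernel of the generalized Clifford-Fourier transform and its generating function. arXiv:1602.08996.

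\bibitem{PS} M. van der Put and M. F. Singer, {\it Galois Theory of Linear Differential Equations}. Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{Si} M. F. Singer, Algebraic relations among solutions of linear differential equations: Fano's theorem. {\it Amer. J. Math.} {\bf 110} (1988), 115--143.

\bibitem{Um} H. Umemura, Differential Galois theory of infinite dimension. {\it Nagoya Math. J.} {\bf 144} (1996), 59--135.

\bibitem{Vi} A. G. Vitushkin, On Hilbert's thirteenth problem and related questions. {\it Russian Math. Surveys} {\bf 59} (2004), 11--25.

\end{thebibliography}

\end{document}
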